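\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\title{Smith normal forms for four symmetry classes of plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg located the Kasteleyn matrices of four symmetry classes of plane
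partitions in the representation theory of $\mathrm{sl}(2,\C)$ and evaluated
their determinants. We find their Smith normal forms over $\Z$, for every box.
For the two classes with a natural $q$-enumeration, we prove that the Smith
form exists over $\Z[q,q^{-1}]$ and that its entries are explicit products of
distinct cyclotomic polynomials. This determines the cokernel requested in
Problem~5 of Propp's list and proves, for these classes, two conjectures of
Kuperberg. The corresponding conjecture for general Jacobi--Trudi matrices is
false.
\end{abstract}

Plane partitions in an $a\times b\times c$ box are the matchings of a honeycomb
graph $Z(a,b,c)$. Kuperberg \cite{K1} showed that the bipartite adjacency
matrix of this graph, with its rows and columns rescaled, is a block
$\alpha(X)|_{-1}$ of the raising operator on a tensor product of three
irreducible representations of $\mathrm{sl}(2,\C)$. The Clebsch--Gordan theorem
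then gave him the determinant in four cases: unrestricted plane partitions
(PP's), cyclically symmetric ones (CSPP's), transpose-complement ones (TCPP's),
and those with both symmetries (CSTCPP's). It also gave the $q$-enumeration of
PP's, though not that of CSPP's.

Each of these determinants is the order of a finite abelian group, the cokernel
of the matrix. The Clebsch--Gordan decomposition has denominators and does not
reveal this group. Kuperberg asked for it in the unrestricted case
\cite[Problem 5]{Propp}. He later conjectured that the $q$-weighted matrices
have square-free Smith normal forms over $\Z[q,q^{-1}]$, although this ring is
not a principal ideal domain \cite[Conjectures 11 and 12 of the arXiv
version]{K2}. We settle these questions for the four classes of \cite{K1}.

For $m\ge1$, let $a',b',c'\in[0,m)$ be the residues of $a,b,c$ modulo $m$, let
$d'=a'+b'+c'$, and put
\[
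\mu_m=\min(a',\,b',\,c',\,m-a',\,m-b',\,m-c',\,d'-m,\,2m-d')_+ ,
\]
where $r_+=\max(r,0)$. Let $\eta_m\in\{-1,0,1\}$ be congruent to $\mu_m$ modulo
3. Let $\epsilon_m$ be $0$ if $\mu_m$ is even and $(-1)^{\lfloor c/m\rfloor}$
if $\mu_m$ is odd. A square matrix has \emph{Smith form} $(D_1,D_2,\dots)$ if
$D_{i+1}\mid D_i$ and multiplication on both sides by invertible matrices turns
it into $\mathrm{diag}(D_1,D_2,\dots)$. We write $\Phi_m$ for the $m$th
cyclotomic polynomial.

\begin{maintheorem}\label{thq}
\textup{(i)} The Kasteleyn matrix $M(a,b,c;q)$ that counts PP's by volume has a
Smith form over $\Z[q,q^{-1}]$, with entries
\[ D_i=\prod_{m:\ \mu_m\ge i}\Phi_m(q). \]
\textup{(ii)} Let $a=b=c$. Put $\nu_{3m}=(\mu_m-\eta_m)/3$ for all $m$, and
$\nu_m=(\mu_m+2\eta_m)/3$ for $3\nmid m$. The Kasteleyn matrix $M_\rho(a;t)$
that counts CSPP's by volume has a Smith form over $\Z[t,t^{-1}]$, with entries
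\[ D^\rho_i=\prod_{k:\ \nu_k\ge i}\Phi_k(t). \]
\end{maintheorem}

\begin{maintheorem}\label{thz}
For PP's, CSPP's $(a=b=c)$, TCPP's $(a=b$, $c$ even$)$, and CSTCPP's $(a=b=c$
even$)$, let $\lambda_m$ be, respectively,
\[
\mu_m,\qquad \frac{\mu_m+2\eta_m}{3},\qquad \frac{\mu_m-\epsilon_m}{2},\qquad
\frac{\mu_m-3\epsilon_m+2\eta_m}{6}.
\]
In each case the cokernel of the unweighted Kasteleyn matrix is
\[
\bigoplus_{p\ \mathrm{prime}}\ \bigoplus_{i\ge1}\ \Z/p^{\,e(p,i)},\qquad
e(p,i)=\#\{k\ge1:\lambda_{p^k}\ge i\}.
\]
\end{maintheorem}

For example, if $a=b=c=3$, then $D_1=\Phi_2\Phi_5\Phi_6\Phi_7\Phi_8$,
$D_2=\Phi_6\Phi_7$ and $D_3=\Phi_6$. The group behind the 980 plane partitions
is therefore $\Z/140\oplus\Z/7$. Taking determinants in the two theorems
recovers all the enumerations in \cite{K1}. It also recovers the one that
escaped the method there, the $q$-enumeration of CSPP's due to Mills, Robbins
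and Rumsey \cite{MRR}. We do not assume any of these formulas.

There are several earlier partial results. Li and Zanello \cite{LZ} and Chen,
Guo, Jin and Liu \cite{CGJL} studied the integer matrices as multiplication by
$x+y+z$ in a truncated polynomial ring, and we use a deformation of that model.
The latter authors found the Smith form for PP's when $a=b$ and $c=2$, and left
the general case open. The number of cyclic factors of each $p$-primary part for
PP's, though not their orders, can be read from Han's theorem on syzygy gaps
\cite{Han,Monsky}. Lemma~\ref{lroot} below adapts the Frobenius pullback of
syzygies from that subject. Stanley \cite{Stanley} found Smith forms of
specialized Jacobi--Trudi matrices over $\Q[n]$ and $\Q(q)[q^n]$, with the
number $n$ of variables treated as an indeterminate; see also \cite{GXY}. All
primes and all cyclotomic polynomials are units in those rings, and he notes
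that the problem for fixed $n$ appears difficult.

The proof of Theorem~\ref{thq}(i) has two steps. A count of residues produces a
Smith form at each maximal ideal. The obstruction to a global Smith form then
consists of some line bundles, which we trivialize with cyclotomic units. The
symmetric cases follow from the action of the symmetry group on the kernel at a
root of unity. We do not treat the Pfaffian cases of the conjectures in
\cite{K2}, nor the request in \cite{Propp} to interpret the cokernel by tilings.
The Jacobi--Trudi case of the conjectures fails (Proposition~\ref{pjt}).

\section{Preliminaries}

Throughout, $a,b,c\ge1$ and
\[ A=b+c,\qquad B=a+c,\qquad C=n=a+b,\qquad d=a+b+c. \]
We put $R=\Z[q,q^{-1}]$ and $R'=\Z[t,t^{-1}]$, with $R\subset R'$ by $q=t^3$.
Intervals are intervals of integers, and $\zeta_m$ is a primitive $m$th root of
unity. A vector or polynomial is \emph{unimodular} if its coefficients generate
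the unit ideal.

\subsection{The four matrices}\label{smat}

The \emph{curvature} of a face of a weighted planar bipartite graph is the
alternating product of the weights around it. Two weightings by units with the
same curvatures give matrices that differ by rescaling rows and columns by
units. The matrix $M(a,b,c;q)$ belongs to $Z(a,b,c)$ with curvature $q$ on every
hexagon. The matrix $M_\rho(a;t)$ belongs to the quotient of $Z(a,a,a)$ by the
rotation $\rho$, with curvature $t^3$ on the hexagons and $t$ on the central
2-gon \cite{K1}. Their sizes are $ab+bc+ca$ and $a^2$. Inverting $q$ or $t$ does
not affect Theorem~\ref{thq}, so the orientation convention is immaterial.

Let $\Lambda$ be a commutative ring with units $t_1,t_2,t_3$ whose product is
$q$. Define the graded algebras
\[
\cA=\Lambda\langle x,y,z\rangle/(xy-t_1yx,\ yz-t_2zy,\ zx-t_3xz),\qquad
U=\cA/(x^A,y^B,z^C).
\]
Let $K_h:U_{h-1}\to U_h$ be left multiplication by $\ell=x+y+z$, and let
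$M=K_{d-1}$. The monomials of degrees $d-2$ and $d-1$ in $U$ are the black and
white vertices of $Z(a,b,c)$, and $M$ is a weighted adjacency matrix. A hexagon
has vertices $xg,xyg,yg,yzg,zg,zxg$ for some monomial $g$, and its curvature is
$t_1t_2t_3$. We use three specializations.

\begin{description}
\item[1.] With $(t_1,t_2,t_3)=(1,1,q)$ over $R$, we have $M=M(a,b,c;q)$.

\item[2.] With $t_1=t_2=t_3=t$ over $R'$ and $a=b=c$, the cyclic permutation
$\rho$ of $x,y,z$ is an automorphism fixing $\ell$. The modules $U_{d-2}$ and
$U_{d-1}$ are free over $\langle\rho\rangle$, since $3\mid d$. The restriction
of $M$ to invariants is an adjacency matrix of the quotient graph, weighted by
powers of $t$. The curvature of the 2-gon has cube $t^3$, so this restriction is
$M_\rho(a;t)$.

\item[3.] With $t_1=t_2=t_3=1$ over $\Z$, the ring $U$ is a lattice in the
representation $V_{A-1}\otimes V_{B-1}\otimes V_{C-1}$, and
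$M=\alpha(X)|_{-1}$. Let $G\subseteq S_3$ permute the variables, and let $M_G$
be the restriction of $M$ to the vectors on which $G$ acts by the sign
character. In the basis of antisymmetrized monomials, $M_G$ is the unweighted
matrix for PP's, CSPP's, TCPP's or CSTCPP's when $G$ is trivial,
$\langle\rho\rangle$, $\langle\sigma\rangle$ or $S_3$ \cite{K1,CGJL}. Here
$\sigma$ exchanges $x$ and $y$.
\end{description}

\subsection{Reduction to one variable}

Put $\pi_k=(u-1)(u-q)\cdots(u-q^{k-1})$. For a finite set $S\subset\Z$, let
\[ T_S:\bigoplus_{s\in S}\Lambda u^s\longrightarrow\Lambda[u,u^{-1}]/(\pi_n) \]
be the natural map. We call an element of its kernel a \emph{relation on $S$}.
For $1\le j\le\min(a,b,c)$, put
\[ S_j=[0,b-j]\cup[A,d-j]. \]

\begin{lemma}\label{lred}
The maps $K_{d-j}$ and $T_{S_j}$ have isomorphic kernels and isomorphic
cokernels, naturally in $\Lambda$. On kernels, right multiplication by $y$ and
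by $x$ corresponds, up to units, to multiplication by $1$ and by $u$.
\end{lemma}

\begin{proof}
Order monomials by their degree in $z$. This shows that left multiplication by
$\ell$ is injective on $\cA$, and that the right module $W=\cA/\ell\cA$ has
basis $x^iy^k$. Identify $W_h$ with the polynomials of degree at most $h$ by
$x^iy^{h-i}\mapsto t_1^{-\binom i2}(-u)^i$. In $W$ we have
\[
x^iy^kz=-t_3^{-i}t_2^{k}\,(x^{i+1}y^k+t_1^{-i}x^iy^{k+1}).
\]
Hence right multiplication by $x$, $y$, $z$ sends $F\in W_h$ to
\[ -t_1^{-h}uF(u),\qquad F(u),\qquad t_2^{h}(u-1)F(q^{-1}u). \]
In degrees less than $d$, the ideal $(x^A,y^B,z^C)$ is the direct sum of
$\cA x^A$, $\cA y^B$ and $\cA z^C$. By the snake lemma, $K_h$ has the same
kernel and cokernel as
\[ W_{h-A}\oplus W_{h-B}\oplus W_{h-C}\longrightarrow W_h . \]
For $h=d-j$, the first two summands map isomorphically onto the span of the
$u^s$ with $s\in S_j$. The third maps isomorphically onto the multiples of
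$\pi_n$ in $W_h$. Divide by the third summand. Explicitly, if
$\ell\xi=f_1x^A+f_2y^B+f_3z^C$, then the relation attached to $\xi$ is the class
of $f_1x^A+f_2y^B$ in $W$.
\end{proof}

If $|S|=n$, evaluation at $u=1,q,\dots,q^{n-1}$ gives a quotient of Vandermonde
determinants. Up to a unit of $R$,
\[
\det T_S=\prod_{s<s'\text{ in }S}(q^{s'-s}-1)\Big/
\prod_{0\le i<i'<n}(q^{i'-i}-1).
\]
Let $w_m(r)$ be the number of elements of $S$ congruent to $r$ modulo $m$. Call
$w_m$ \emph{balanced} if its values differ by at most 1. The multiplicity
$\ord_m(S)$ of $\Phi_m$ in $\det T_S$ is thus the excess of
$\sum_{r\bmod m}\binom{w_m(r)}2$ over its value for a balanced function with the
same sum.

\subsection{Criteria for a Smith form}

Let $\fm$ be a maximal ideal of $R$. If $R/\fm$ has characteristic $p$ and $q$
has order $m_0$ there, then $\Phi_m\in\fm$ exactly when $m=m_0p^i$ with $i\ge0$.
We call this set of indices the \emph{chain} of $\fm$. In particular, $\Phi_m$
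and $\Phi_{m'}$ are comaximal for $m<m'$ unless $m'/m$ is a prime power.

\begin{lemma}\label{llocal}
Let $M$ be an $N\times N$ matrix over a local domain whose determinant is a unit
times $D_1\cdots D_N\ne0$, where $D_{i+1}\mid D_i$. Then $M$ has Smith form
$(D_i)$ under either of the following conditions.
\begin{enumerate}
\item[\textup{(a)}] For each $i$, the minors of size $N-i$ generate the ideal
$(D_{i+1}\cdots D_N)$.
\item[\textup{(b)}] For each $i$, the congruence $Mv\equiv0\pmod{D_i}$ has $i$
solutions that are independent modulo the maximal ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), some entry generates the ideal of all entries, because the ring is
local. Pivot on that entry and repeat. In case (b), choose in succession a basis
$v_1,\dots,v_N$ with $Mv_i=D_iv_i'$. The $v_i'$ then have unit determinant.
\end{proof}

To pass from the localizations to $R$, we use two standard theorems. Over a
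one-dimensional noetherian ring, the group generated by elementary matrices acts
transitively on unimodular vectors of length at least 3 \cite{Bass}. Finitely
generated projective $R$-modules are free \cite{Swan}. The general position
argument below follows Serre \cite{Serre}.

\begin{lemma}\label{lglobal}
Let $M$ be an $N\times N$ matrix over $R$ that has Smith form $(D_i)$ over every
localization $R_\fm$, where the $D_i$ are products of distinct cyclotomic
polynomials and $D_{N-1}=D_N=1$. Put $E_j=D_j/D_{j+1}$. Then
$L_j=\ker(M\bmod E_j)$ is projective of rank $j$ over $R/E_j$. If each
$\bigwedge^jL_j$ is free, then $M$ has Smith form $(D_i)$ over $R$.
\end{lemma}

\begin{proof}
In local diagonal coordinates, $L_j$ is spanned by the first $j$ basis vectors.
This proves the first assertion. For the second we may assume $D_1\ne1$, so that
$N\ge3$. Let $\Lambda=R/D_1$ and $\cK=\ker(M\bmod D_1)\subseteq\Lambda^N$.
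Locally $\cK=\bigoplus_i(D_1/D_i)\Lambda$. Hence $\cK$ maps onto $L_1$. Let
$\Omega$ be the set of maximal ideals of $\Lambda$ that do not contain $E_1$.
For $\fm\in\Omega$, the image of $E_1\cK$ in $(\Lambda/\fm)^N$ has dimension at
least 2.

We claim that $\cK$ contains a unimodular vector. Lift a generator of $L_1$ to
$v\in\cK$. It is nonzero at every maximal ideal outside $\Omega$. Mark one point
of $\Omega$ on each component of $\operatorname{Spec}\Lambda$ that meets
$\Omega$. By the Chinese remainder theorem, we can add an element of $E_1\cK$ to
make $v$ nonzero at the marked points. Now $v$ has only finitely many zeros.
Choose $w\in E_1\cK$ that is nonzero at these zeros and independent of $v$ at
the marked points. Then $v$ and $w$ never vanish together, and they are
dependent at only finitely many points of $\Omega$. Choose $r\in\Lambda$ so that
$v+rw$ is nonzero at those points. Then $v+rw$ is unimodular.

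Elementary matrices lift from $\Lambda$ to $R$, so we obtain a unimodular
$v\in R^N$ with $Mv=D_1v'$. Choose a linear form $\phi$ with $\phi(v)=1$. The
matrix $D_1M^{-1}$ has entries in $R$, as one sees locally. The form
$\psi=\phi\circ D_1M^{-1}$ satisfies $\psi(v')=1$ and $\psi M=D_1\phi$.
Therefore $M=(D_1)\oplus M'$, where $M':\ker\phi\to\ker\psi$ is a map of
projective, hence free, modules.

In local diagonal coordinates some $v_i$ is a unit. Then so are $D_1/D_i$ and
$v'_i$, and dividing by $v$ and $v'$ deletes the $i$th diagonal entry. Thus $M'$
has local Smith form $(D_2,D_3,\dots)$. Finally,
$L_j=R/E_j\oplus\ker(M'\bmod E_j)$ for $j\ge2$, so induction applies to $M'$.
\end{proof}

\section{The diagonalization}

In this section we prove Theorem~\ref{thq}(i). Call $m$ \emph{active} if
$\mu_m>0$. Define
\[
\mu_m^-=\min(m-a',b',c',d'-m),\qquad \mu_m^+=\min(a',m-b',m-c',2m-d').
\]
Then $\mu_m=\min(\mu^-_m,\mu^+_m)_+$, and comparing the two lists gives
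\begin{equation}\label{epm}
\mu_m^+=\mu_m^-+(m-b'-c').
\end{equation}
Note that $\mu_m=0$ if $m\ge d$, or if $m$ divides one of $a,b,c,d$.

\subsection{Counting residues}

\begin{lemma}\label{lorder}
Let $S=S_1=[0,b)\cup[A,d)$, where $a$, $b$ or $c$ may be zero. Then
$\ord_m(S)=\mu_m$. If $m$ is active, then $w_m$ takes three consecutive values
and $\mu_m=\min(|X_m|,|Y_m|)$, where $X_m$ and $Y_m$ are the sets of residues at
which $w_m$ is largest and smallest.
\end{lemma}

\begin{proof}
Up to a constant, $w_m$ is the sum of the indicator functions of the arcs
$[0,b')$ and $[b'+c',d')$ in $\Z/m$. Let $X$ be the set of residues in both arcs
and $Y$ the set of residues in neither. Moving one unit from $X$ to $Y$ lowers
$\sum\binom{w_m(r)}2$ by 1, and $\min(|X|,|Y|)$ such moves balance $w_m$. So
$\ord_m(S)=\min(|X|,|Y|)$. Also $|Y|-|X|=m-a'-b'$.

If $b'+c'\le m$, then $|X|=\min(b',d'-m)_+$, so the minimum is $(\mu^-_m)_+$. If
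$b'+c'\ge m$, then $|Y|=\min(m-b',2m-d')_+$, so the minimum is $(\mu_m^+)_+$.
Now use \eqref{epm}.
\end{proof}

We need to balance $w_m$ for several $m$ at once. Let $S$ be any disjoint union
$[e_1,f_1)\cup[e_2,f_2)$ of two nonempty intervals. An \emph{$m$-rise} is a
nonempty interval $[e,f)$ with $e$ congruent modulo $m$ to some $e_i$, and $f$
to some $f_k$. An \emph{$m$-dip} is a nonempty interval $[f,e)$ with the same
congruences. If $m\mid m'$, every $m'$-rise is an $m$-rise, and likewise for
dips.

\begin{lemma}\label{lrise}
Every $m$-rise contains an $m$-rise on which $w_m$ is maximal. If $w_m$ takes
three values, this subinterval can be taken to represent each maximizing residue
exactly once. The same holds for dips and minima.
\end{lemma}

\begin{proof}
The function $w_m$ steps up by 1 at the class of each $e_i$ and down by 1 at the
class of each $f_i$. Take a minimal $m$-rise $[e,f)$ inside the given one. No
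step lies strictly between $e$ and $f$, so $f-e\le m$ and $w_m$ is constant on
$[e,f)$. From $f-1$ to $e+m$ there are four steps. After ordering coincident
steps suitably, the first is a step down at $f$ and the last is a step up at
$e+m$. Hence $w_m$ never exceeds its value on $[e,f)$. If it takes three values,
the order must be down, down, up, up, and $w_m$ is strictly smaller on
$[f,e+m)$. The argument for dips is the same.
\end{proof}

\begin{lemma}\label{lmoves}
Let $\cC$ be a finite set of positive integers, totally ordered by divisibility.
\begin{enumerate}
\item[\textup{(a)}] If $m<m'$ are active members of $\cC$, then
$\mu_m\le\mu_{m'}$.
\item[\textup{(b)}] For each $i\ge0$ there is an $n$-element set
$S'\subseteq[0,d)$ such that $|S_1\setminus S'|\le i$ and
$\ord_m(S')=(\mu_m-i)_+$ for all $m\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $1\in\cC$, and let $w_k$ refer to $S_1$. A \emph{move} $s\to s'$
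subtracts 1 from $w_k$ on the class of its source $s$ and adds 1 on the class of
its target $s'$. Call a sequence of moves \emph{$k$-good} if there is an $r$
with the following properties.
\begin{itemize}
\item The first $r$ sources lie in distinct classes that maximize $w_k$, and the
first $r$ targets lie in distinct classes that minimize $w_k$.
\item Every later move has $s\equiv s'\pmod k$.
\item We have $r=\mu_k$ if $k$ is active, and $r=0$ if $w_k$ is constant.
\end{itemize}
After $i$ moves of such a sequence, $\ord_k$ equals $(\mu_k-i)_+$. Indeed, each
of the first $r$ moves lowers it by 1 if $k$ is active, and keeps $w_k$ balanced
otherwise.

For each active $m\in\cC$ we construct a sequence of $\mu_m$ moves that is
$k$-good for all $k\le m$ in $\cC$. The induction starts from $m=1$ and the
empty sequence. Let $m'$ be the next active member, and let $m^*$ be the member
of $\cC$ just below $m'$. By Lemma~\ref{lrise}, there are an $m'$-rise $I$
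representing $X_{m'}$ and an $m'$-dip $J$ representing $Y_{m'}$.

If the sequence is not empty, apply Lemma~\ref{lrise} to $I$ for each member of
$\cC$ from $m^*$ down to $m$. This produces nested intervals. The last one
represents $X_m$, and $w_k$ is maximal on it for all $k\in\cC$ with
$m\le k\le m^*$. Translate the sources into this interval by multiples of $m$.
Treat the targets in the same way, using $J$. The sequence is now $k$-good for
all $k\le m^*$ in $\cC$. Here we use that $w_k$ is not constant for
$m<k\le m^*$, because $w_m$ is not.

Let $I'$ and $J'$ be the unused points of $I$ and $J$. Modulo $m'$, the function
$w_{m'}$ is a constant plus $1_I-1_J$. So after the moves, $w_{m^*}$ has become
a constant plus the function
\[
s\longmapsto|I'\cap(s+m^*\Z)|-|J'\cap(s+m^*\Z)| .
\]
This function is balanced, so it does not take both signs. Hence the smaller of
$I'$ and $J'$ can be matched into the larger by pairs that are congruent modulo
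$m^*$. Append these pairs as moves from $I'$ to $J'$. The new sequence has
length $\min(|I|,|J|)=\mu_{m'}$, and it is $k$-good for all $k\le m'$ in $\cC$.
This completes the induction and proves (a).

After the last active member, translate once more, with $I=[0,b)$, $J=[b,A)$ and
$m^*=\max\cC$. The sequence is then good for all of $\cC$. Its sources are
distinct elements of $S_1$, and its targets are distinct elements of
$[0,d)\setminus S_1$. To obtain $S'$, perform the first $i$ moves, or all of
them if there are fewer than $i$.
\end{proof}

\subsection{Roots of unity and the local Smith form}

Let $m$ be active. Write $a_0,b_0,c_0$ for the integer parts of $a/m,b/m,c/m$,
and put
\[
n_0=a_0+b_0+1,\qquad h_0=n_0+c_0,\qquad
\Sigma=[0,b_0]\cup[b_0+c_0+1,h_0].
\]
The set $\Sigma$ has $n_0+1$ elements. Let $g\in\Z[u]$ be a primitive rational
multiple of
\begin{equation}\label{eg}
\sum_{s\in\Sigma}u^s\prod_{s'\in\Sigma\setminus\{s\}}(s-s')^{-1}.
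\end{equation}
A divided difference of order $n_0$ kills polynomials of lower degree, so
$(u-1)^{n_0}$ divides $g$. Finally, put
\[
\alpha=(b'+c'-m)_+,\qquad\beta=(a'+c'-m)_+,\qquad\gamma=(a'+b'-m)_+ .
\]

\begin{lemma}\label{lroot}
Let $j=\mu_m>0$ and $q=\zeta_m$. Then $F_m=u^\alpha\,\pi_\gamma(u)\,g(u^m)$ is a
unimodular relation on $S_j$ over $\Z[\zeta_m]$. For $1\le i\le j$, the
relations on $S_i$ over $\Q(\zeta_m)$ have basis $F_m,uF_m,\dots,u^{j-i}F_m$.
\end{lemma}

\begin{proof}
The polynomial $F_m$ is a monic polynomial times a primitive one, so it is
unimodular. Since $\pi_m=u^m-1$, it is divisible by $\pi_{\gamma+mn_0}$, and
$\gamma+mn_0\ge n$.

The number $\alpha+\beta+\gamma$ is the largest of the eight subset sums of
$b'+c'-m$, $a'+c'-m$ and $a'+b'-m$. These sums are obtained by subtracting from
$d'-m$ the eight terms in the definition of $\mu_m$. Thus
$\alpha+\beta+\gamma=d'-m-j$, and
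\[
\alpha+\gamma+mb_0\le b-j,\qquad \alpha+m(b_0+c_0+1)\ge A,\qquad
\alpha+\gamma+mh_0=d-j-\beta .
\]
So $F_m$ is supported on $S_j$. Then $F_m,\dots,u^{j-1}F_m$ are relations on
$S_1$, and they span all relations because $\ord_m(S_1)=j$. If $F$ is a relation
on $S_i$, then $F$ and $u^{i-1}F$ are both relations on $S_1$. Hence $F/F_m$ is
a polynomial of degree at most $j-i$.
\end{proof}

\begin{remark}
Under the correspondence in the proof of Lemma~\ref{lred}, $g$ is the
$\mathrm{sl}(2)$-invariant vector of
$V_{b_0+c_0}\otimes V_{a_0+c_0}\otimes V_{a_0+b_0}$. The kernel at $\zeta_m$
thus comes from a triple tensor product that is about $m$ times smaller in each
direction.
\end{remark}

From now on $D_i$ is as in Theorem~\ref{thq}, and
$E_j=D_j/D_{j+1}=\prod_{\mu_m=j}\Phi_m$.

\begin{lemma}\label{lbasis}
Let $\Lambda$ be a subring of a finite product of fields of characteristic 0,
with $E_j(q)=0$ in $\Lambda$. Let $F$ be a unimodular relation on $S_j$ over
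$\Lambda$. For $1\le i\le j$, the relations on $S_i$ have basis
$F,uF,\dots,u^{j-i}F$, and these remain independent modulo every maximal ideal.
\end{lemma}

\begin{proof}
They are independent modulo every maximal ideal because $F$ is nonzero there.
So they span a direct summand. The image of any relation in the projective
quotient vanishes over each of the fields, by Lemma~\ref{lroot}, and is
therefore zero.
\end{proof}

\begin{proposition}\label{plocal}
The matrix $M(a,b,c;q)$ has Smith form $(D_i)$ over every localization $R_\fm$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lroot}, $T_{S_1}$ has corank $\mu_m$ modulo $\Phi_m$. So each of
its minors of size $n-i$ is divisible by
$\prod_m\Phi_m^{(\mu_m-i)_+}=\prod_{k>i}D_k$. Apply Lemma~\ref{lmoves}(b) to the
members of the chain of $\fm$ that are less than $d$. In $R_\fm$, the resulting
$\det T_{S'}$ is a unit times this product. By Laplace expansion along $n-i$
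columns shared with $T_{S_1}$, it lies in the ideal generated by those minors.

Thus the $i$th Fitting ideal of $\coker T_{S_1}$ is generated by
$\prod_{k>i}D_k$. Fitting ideals depend only on the cokernel, so
Lemmas~\ref{lred} and~\ref{llocal}(a) finish the proof.
\end{proof}

\subsection{The global Smith form}

We now construct a unimodular relation over $R/E_j$ by gluing two explicit ones.
The next lemma will remove the discrepancy between them. We write $v_p$ for the
$p$-adic valuation.

\begin{lemma}\label{lunit}
Let $\cM$ be a finite set of positive integers, let
$\cM^0=\{m\in\cM:m\mid A\}$, and let $\Lambda=R/\prod_{m\in\cM}\Phi_m$. Suppose
that
\begin{equation}\label{estar}
\gcd(m',A)\in\cM\quad\text{whenever $m'\in\cM$ has a divisor in $\cM^0$.}
\end{equation}
Let $\Gamma=\prod_{k\nmid A}\Phi_k^{n_k}$ be a finite product with $n_k\in\Z$,
such that $\Gamma(\zeta_m)$ is a unit of $\Z[\zeta_m]$ for each $m\in\cM^0$.
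Then some unit of $\Lambda$ agrees with $\Gamma$ at $\zeta_m$ for all
$m\in\cM^0$.
\end{lemma}

\begin{proof}
Let $L$ be a common multiple of $A$ and the members of $\cM$. Suppose that
$v=v_p(k)>v_p(A)$. Then $\Phi_k$ is a polynomial in $q^{p^{v-1}}$, and
$\Phi_{kp^r}(q)=\Phi_k(q^{p^r})$. There are arbitrarily large $r$ with
$p^{v-1+r}\equiv p^{v-1}\pmod A$, and for these
$\Phi_{kp^r}\equiv\Phi_k\pmod{q^A-1}$. So we may assume that each $k$ occurring
in $\Gamma$ has $v_p(k)>v_p(L)$ whenever $v_p(k)>v_p(A)$.

Discard the factors that are units of $\Lambda$. Each remaining $k$ is a prime
power times a member of $\cM$. Thus $k=k_1p^v$ with $p\nmid k_1$, $k_1\mid A$
and $v>v_p(L)$. The maximal ideals $\fm$ of $\Lambda$ that contain $\Phi_k$ are
those with chain $\{k_1p^i\}$. In $\Lambda_\fm$ we have $q^{k/p}=1$, so the
polynomial $(q^k-1)/(q^{k/p}-1)$ equals $p$ there. Its only factor in $\fm$ is
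$\Phi_k$. Hence the ideal $\Phi_k\Lambda$ depends only on the pair $(p,k_1)$.
Since $\Phi_k$ is not a zero divisor, we may change $\Gamma$ by a unit of
$\Lambda$ so that only one $k$ occurs for each pair.

If some $m=k_1p^i$ lies in $\cM^0$, then $\Phi_k$ is the only factor of $\Gamma$
that is not a unit at the primes of $\Z[\zeta_m]$ over $p$. So $n_k=0$.

Otherwise, take $m'=k_1p^i\in\cM$. Then $i>v_p(A)$, and the number
\[ \gcd(k,A)=\gcd(m',A)=k_1p^{v_p(A)} \]
is not in $\cM$. By \eqref{estar}, none of its divisors is in $\cM$. Since
$k\nmid A$, M\"obius inversion expresses $\Phi_k$ as a product of integer powers
of the polynomials
\[
\frac{q^h-1}{q^{\bar h}-1},\qquad h\mid k,\quad \bar h=\gcd(h,A).
\]
Each denominator is nonzero at every $\zeta_m$ with $m\in\cM$. Units modulo
$A/\bar h$ lift to units modulo $L/\bar h$, so there is a positive
$h'\equiv h\pmod A$ with $\gcd(h',L)=\bar h$. Then $q^{h'}-1$ and $q^{\bar h}-1$
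generate the same ideal of $\Lambda$. Their quotient is a unit of $\Lambda$, and
it agrees with the displayed polynomial on $\cM^0$.
\end{proof}

\begin{proposition}\label{prel}
If $E_j\ne1$, there is a unimodular relation on $S_j$ over $R/E_j$.
\end{proposition}

\begin{proof}
Let $\cM=\{m:\mu_m=j\}$ and $\cM^\pm=\{m\in\cM:\mu_m^\pm=j\}$, so that
$\cM=\cM^+\cup\cM^-$. For active $m$, all eight terms defining $\mu_m$ lie
strictly between $0$ and $m$. Hence, for $m\in\cM$,
\begin{equation}\label{eface}
m\in\cM^\pm\iff m\text{ divides one of }a\mp j,\ b\pm j,\ c\pm j,\ d\pm j .
\end{equation}
By \eqref{epm}, $\cM^+\cap\cM^-$ is the set $\cM^0$ of members that divide $A$.
By \eqref{eface}, a member of $\cM^+\setminus\cM^0$ and a member of
$\cM^-\setminus\cM^0$ never divide one another, so their cyclotomic polynomials
are comaximal. If $E^+,E^-,E^0$ are the products of the $\Phi_m$ over
$\cM^+,\cM^-,\cM^0$, it follows that
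\begin{equation}\label{efiber}
R/E_j=R/E^+\times_{R/E^0}R/E^- .
\end{equation}

Consider the sets
\[ S^+=S_j\cup[1-2j,0),\qquad S^-=S_j\cup[A+1-2j,A). \]
Each has $n+1$ elements and is a disjoint union of two intervals. Let $w^\pm_k$
be their residue counts. By divided differences again,
\[
P^\pm=\prod_k\Phi_k^{\max w_k^\pm-1}\cdot
\sum_{s\in S^\pm}u^s\prod_{s'\in S^\pm\setminus\{s\}}(q^s-q^{s'})^{-1}
\]
vanishes at $u=1,q,\dots,q^{n-1}$. Up to a unit of $R$, its coefficient of $u^s$
is
\begin{equation}\label{ecoef}
\prod_k\Phi_k^{\max w_k^\pm-w_k^\pm(s)} .
\end{equation}
So $P^\pm$ is a relation on $S^\pm$ over $R$. Applying Lemma~\ref{lrise}
downward along any finite part of a chain gives one $s\in S^\pm$ that maximizes
all the corresponding $w_k^\pm$. Hence $P^\pm$ is unimodular.

The sets $S^+\setminus\{A\}$ and $S^-\setminus\{0\}$ are translates of the sets
$S_1$ for the triples $(a-j,b+j,c+j)$ and $(a+j,b-j,c-j)$. By \eqref{eface} and
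Lemma~\ref{lorder}, $T_{S^\pm}$ has rank $n$ at $\zeta_m$ for $m\in\cM^\pm$.
There $P^\pm$ must be a nonzero multiple of $F_m$. Consequently $P^\pm$ is a
unimodular relation on $S_j$ over $R/E^\pm$.

If $m\in\cM^0$, then $\alpha=0$, and $F_m$ has nonzero constant term. So
$P^+=\Gamma P^-$ at $\zeta_m$, where $\Gamma$ is the ratio of the coefficients
of $u^0$. Both vectors are unimodular, so $\Gamma(\zeta_m)$ is a unit. If
$k\mid A$, then $w_k^+=w_k^-$, and by \eqref{ecoef} the polynomial $\Phi_k$ does
not occur in $\Gamma$.

It remains to check \eqref{estar}. Let $m\in\cM^0$ divide $m'\in\cM$, and put
$k=\gcd(m',A)$. Since $m\mid k$, the number $k$ divides none of $a,b,c$. Since
$k\mid b+c$, the residues of $b$ and $c$ modulo $k$ add up to $k$. So $k$ is
active, and Lemma~\ref{lmoves}(a) gives $\mu_k=j$.

Lemma~\ref{lunit} now supplies a unit $\widetilde\Gamma$ of $R/E_j$ with
$P^+\equiv\widetilde\Gamma P^-\pmod{E^0}$. By \eqref{efiber}, the relations
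$P^+\bmod E^+$ and $\widetilde\Gamma P^-\bmod E^-$ glue to the required one.
\end{proof}

By Proposition~\ref{prel} and Lemmas~\ref{lbasis} and~\ref{lred}, the kernel of
$M$ modulo $E_j$ is free. Also $D_i=1$ for $i>\min(a,b,c)$, and
$ab+bc+ca\ge\min(a,b,c)+2$. So Proposition~\ref{plocal} and Lemma~\ref{lglobal}
prove Theorem~\ref{thq}(i).

The shape of the box matters. Kuperberg \cite{K2} also conjectured that the
Jacobi--Trudi matrix of an arbitrary partition, evaluated at
$1,q,q^2,\dots,q^{r-1}$, has a Smith form over $R$.

\begin{proposition}\label{pjt}
The Jacobi--Trudi matrix of the partition $(5,2)$, evaluated at $1,q,\dots,q^5$,
has no Smith form over $R$, even after adjoining an identity block.
\end{proposition}

\begin{proof}
Its entries are $h_k=\binom{k+5}{5}_q$ for $k=1,2,5,6$. They have no common
factor, because $h_1=\Phi_2\Phi_3\Phi_6$ is prime to $h_6$. At $q=1$ they are
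$6,21,252,462$, which are all divisible by 3. So they generate a non-principal
ideal. This is the first Fitting ideal of the cokernel, and a Smith form would
make it principal.
\end{proof}

\section{Cyclic symmetry with weights}\label{scyc}

In this section $a=b=c$ and $t_1=t_2=t_3=t$, and we prove Theorem~\ref{thq}(ii).
Both $a'$ and $m-a'$ are convex combinations of $3a'-m$ and $2m-3a'$, so
$\mu_m=\min(3a'-m,2m-3a')_+$. For active $m$ it follows that
\begin{equation}\label{econg}
\mu_m\equiv-m\pmod3,\qquad\mu_m\equiv\pm3a\pmod m,\qquad\mu_m\le m/2 .
\end{equation}

Regard $M_\rho=M_\rho(a;t)$ as a map of $R$-modules, using the basis $1,t,t^2$
of $R'$. It becomes an adjacency matrix for a triple cover of the quotient
graph, whose monodromy is given by the exponents of the weights modulo 3. The
monodromy is trivial around the hexagons and nontrivial around the 2-gon. So the
cover is $Z(a,a,a)$, and all of its faces have curvature $q$. In other words,
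\begin{equation}\label{eres}
\text{$M_\rho$, as a map of $R$-modules, is equivalent to $M(a,a,a;q)$.}
\end{equation}

We next find the action of $\rho$ on the kernel of $M$. If $\omega^3=1$, let
$Y(\omega)$ denote a module $Y$ with the action of $\rho$ multiplied by
$\omega$. The map $\rho$ permutes the lines spanned by monomials, and it fixes
$xyz$. Hence $\cA_h$ is free over $\Lambda\langle\rho\rangle$ if $3\nmid h$, and
is the sum of a free module and a trivial module $\Lambda$ if $3\mid h$. We set
$\cA_{-1}=0$.

\begin{lemma}\label{lseq}
Let $\Lambda=R'/f$, where $f$ is a nonunit divisor of $E_j(t^3)$. Over
$\Lambda$, the kernel of $M$ is a $\Lambda$-direct summand of $U_{d-2}$, and
there is a $\rho$-equivariant exact sequence
\[
0\to\cA_{j-2}(\theta)\to\cA_{j-1}(\chi)\to\ker M\to0
\]
for some $\chi,\theta\in\Lambda$ with $\chi^3=\theta^3=1$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{prel} and Lemmas~\ref{lbasis} and~\ref{lred}. The kernel of
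$K_{d-j}$ is free on one element $\xi$, so $\rho\xi=\chi\xi$ for some $\chi$.
The elements $\xi x^iy^{j-1-i}$ form a basis of $\ker M$ and are independent
modulo every maximal ideal. This settles the case $j=1$.

If $j\ge2$, then $\xi x$ and $\xi y$ form a basis of $\ker K_{d-j+1}$, which
contains $\xi z$. So the right annihilator of $\xi$ in $\cA_1$ is generated by
one form $\ell'\in z+\Lambda x+\Lambda y$. This form is an eigenvector of
$\rho$. Finally, $\cA_{j-1}$ is the direct sum of $\ell'\cA_{j-2}$ and the span
of the monomials in $x$ and $y$. The required maps are left multiplication by
$\ell'$ and by $\xi$.
\end{proof}

For $k\ge1$, let $m(k)=k/\gcd(k,3)$, the order of $\zeta_k^3$. By
Lemma~\ref{lseq}, the corank of $M_\rho$ at $t=\zeta_k$ is
$\lfloor\mu_{m(k)}/3\rfloor$ or $\lceil\mu_{m(k)}/3\rceil$. By \eqref{eres}, the
coranks at the three cube roots of $\zeta_m$ add up to $\mu_m$. These roots have
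orders $m,3m,3m$ if $3\nmid m$, and $3m,3m,3m$ otherwise. These constraints have
only one solution, so the corank at $\zeta_k$ is $\nu_k$.

By \eqref{eres} and Theorem~\ref{thq}(i), the square-free polynomial $D_1(t^3)$
kills $\coker M_\rho$. So each prime of $R'$ divides $\det M_\rho$ with
multiplicity equal to the corank there. Up to a unit,
\[ \det M_\rho=\prod_k\Phi_k(t)^{\nu_k}. \]
This is the Mills--Robbins--Rumsey theorem, in factored form.

\begin{proposition}\label{pclocal}
The matrix $M_\rho$ has Smith form $(D_i^\rho)$ over every localization
$R'_\fm$.
\end{proposition}

\begin{proof}
We verify Lemma~\ref{llocal}(b), and may assume that $D_i^\rho\in\fm$. Among the
factors $\Phi_k$ of $D_i^\rho$ that lie in $\fm$, let $m$ be the least value of
$m(k)$. Let $f$ be the product of those with $m(k)=m$. Put $j=\mu_m$ and
$f'=\Phi_m(t^3)/f$. The other values of $m(k)$ are active multiples of $m$. So
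by Lemma~\ref{lmoves}(a), $D_i^\rho$ divides $D_j(t^3)/f'$ in $R'_\fm$.

By \eqref{eres} and Theorem~\ref{thq}(i), every solution of $M_\rho v\equiv0$
modulo $\Phi_m(t^3)$ is congruent, modulo $\Phi_m(t^3)$, to a solution modulo
$D_j(t^3)$. Apply this to $f'v$, where $v$ is a solution modulo $f$, and divide
by $f'$. We find that $v$ is congruent modulo $f$ to a solution modulo
$D_j(t^3)/f'$. It therefore suffices to find $i$ solutions modulo $f$ that are
independent modulo $\fm$.

If $f=\Phi_k$, then $R'/f$ is a Dedekind domain, and the solutions form a direct
summand of rank $\nu_k\ge i$.

Otherwise $f=\Phi_m\Phi_{3m}$, the field $\F=R'/\fm$ has characteristic 3, and
$i\le\min(\nu_m,\nu_{3m})=\lfloor j/3\rfloor$. The sequence of Lemma~\ref{lseq}
splits over $\Lambda$, so it remains exact modulo $\fm$, where $\chi=\theta=1$.
Free $\F\langle\rho\rangle$-modules are injective. Hence $(\ker M)\otimes\F$ is
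the sum of a free module and a module of dimension at most 2. The operator
$1+\rho+\rho^2$ has rank $\lfloor j/3\rfloor$ on it. Applying this operator to
$\ker M$ gives the required invariant solutions.
\end{proof}

If $a=1$, the matrix is $1\times1$ and we are done. If $a\ge2$, then
$\nu_k\le\lceil a/3\rceil\le a^2-2$, so we can use Lemma~\ref{lglobal}. Fix
$i\ge1$, and put $E=\prod_{\nu_k=i}\Phi_k$ and $L=\ker(M_\rho\bmod E)$. We must
show that $\bigwedge^iL$ is free. Write $E=\prod_jf_j$, where $f_j$ collects the
factors with $\mu_{m(k)}=j$.

First we work over $\Lambda=R'/f_j$. By Proposition~\ref{pclocal},
$L\otimes\Lambda$ is the module of invariants $(\ker M)^\rho$, and it is
projective of rank $i$. The first two modules in Lemma~\ref{lseq} are free over
$\Lambda\langle\rho\rangle$, except that at most one of them has an extra
summand $\Lambda(\omega)$. Since the rank is the same on all components,
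$\omega-1$ is either zero or not a zero divisor. In these two cases the
cohomology groups $(H^0,H^1)$ of $\Lambda(\omega)$ are $(\Lambda,0)$ and
$(0,\Lambda/(\omega-1))$. The long exact sequence therefore reads
\[
0\to\cA_{j-2}(\theta)^\rho\to\cA_{j-1}(\chi)^\rho\to L\otimes\Lambda\to H\to0,
\]
where the first two terms are free and $H$ is $0$ or $\Lambda/(\omega-1)$. So
the projective module $L\otimes\Lambda$ has a finite free resolution. It is then
stably free, and its top exterior power is free.

Next we find where different $f_j$ can meet. Suppose that $\nu_k=\nu_{k'}=i$ and
that $k'/k$ is a prime power. Put $m=m(k)$ and $m'=m(k')$, so that $m\mid m'$,
and suppose that $\mu=\mu_m$ and $\mu'=\mu_{m'}$ differ. Both are within 2 of
$3i$, so $0<\mu'-\mu\le4$ by Lemma~\ref{lmoves}(a). By \eqref{econg},
$\mu'\equiv\pm\mu\pmod m$. The numbers 1 and 3 are never active, which leaves
three cases.
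\begin{itemize}
\item If $m\ge5$, then $\mu'=m-\mu$. So $\mu'-\mu\equiv0\pmod3$ by
\eqref{econg}, and $\mu'=\mu+3$. The equation $\nu_k=\nu_{k'}$ with $k\mid k'$
then forces $\eta_m=\eta_{m'}=1$, $k=m$ and $k'=3m'$. But then $3\nmid m'$ and
$m'>m$, so $k'/k$ is not a prime power.
\item If $m=4$, then $\mu=2$ and $\mu'=6$. This gives $\nu_k\le1$ and
$\nu_{k'}=2$, a contradiction.
\item If $m=2$, then $\mu=1$, $k=2$ and $i=1$.
\end{itemize}
Thus the $f_j$ are pairwise comaximal, and we are done, unless $i=1$ and
$\Phi_2\mid f_1$.

In that case put $f=E/f_1$. The line bundle $L$ is trivial over $R'/f_1$ and
over $R'/f$. Since $f_1/\Phi_2$ is comaximal with $f$, the two trivializations
differ by a unit of
\[ R'/(f_1,f)=R'/(t+1,f)=\Z/f(-1), \]
where $f(-1)\ne0$. By Dirichlet's theorem, this unit is represented by an
arbitrarily large prime $p$. We have $\Phi_{2p}(-1)=p$, and $\Phi_{2p}$ is a
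unit modulo $f$ because $\Phi_2\nmid f$ and $p$ is large. Rescaling the
trivialization over $R'/f$ by this unit makes the two agree. So $L$ is trivial,
and Theorem~\ref{thq}(ii) is proved.

\section{The integer cokernels of the four classes}

The value $\Phi_m(1)$ is $p$ if $m>1$ is a power of a prime $p$, and is 1 for
all other $m>1$. So Theorem~\ref{thz} for PP's and CSPP's follows from
Theorem~\ref{thq}. For CSPP's at the prime 3, note that $\nu_3=0$, and that
$\eta_m=0$ and $\nu_{3m}=\mu_m/3$ when $3\mid m$.

Now let $G$ be $\langle\sigma\rangle$ or $S_3$, so that $a=b$ and $c$ is even.
Work over $\Z$ with $t_1=t_2=t_3=1$. Write $Y^{\sgn}$ for the part of a
$G$-module $Y$ on which $G$ acts by the sign character, and put
$\fa=\sum_{\tau\in G}\sgn(\tau)\tau$. No monomial of degree $d-1$ is fixed by a
3-cycle in $G$, so $U_{d-1}^{\sgn}=\fa U_{d-1}$. Since $M$ is injective, it
follows that
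\begin{equation}\label{eanti}
\coker M_G\cong\fa\cdot\coker M .
\end{equation}

Fix a prime $p$, and let $\cN_r$ be the $p^r$-torsion of $\coker M$. Let
$\cK_r\subseteq U_{d-2}\otimes\F_p$ be the reduction of the set of $v$ with
$Mv\equiv0\pmod{p^r}$. The map $v\mapsto p^{-r}Mv$ induces a $G$-isomorphism
$\cK_r\cong\cN_r/\cN_{r-1}$.

Let $m$ be the $r$th largest active power of $p$, and let $j=\mu_m$. (If there
is no such power, then $\cK_r=0$.) By Lemma~\ref{lmoves}(a), $p^r\mid D_i(1)$
exactly when $i\le j$. So in the diagonal coordinates of Theorem~\ref{thq}(i),
$\cK_r$ is spanned by the first $j$ basis vectors. It is therefore the reduction
modulo $(p,q-1)$ of the kernel of $M(a,b,c;\zeta_m)$ over $\Z[\zeta_m]$.

Lemmas~\ref{lroot} and~\ref{lbasis} describe that kernel. Over $\F_p$ we have
$W=\F_p[x,y]$, with $u=-x/y$. Thus $\cK_r=\xi W_{j-1}$, where
$\xi\in\ker K_{d-j}$ corresponds to the relation
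\[
\overline F=x^\alpha y^\beta(x+y)^\gamma\,\tilde g(x^m,y^m),\qquad
\tilde g(x,y)=y^{h_0}g(-x/y).
\]
The space $\overline FW_{j-1}$ determines $\overline F$ up to a scalar, as its
greatest common divisor. Since $\cK_r$ is $G$-stable, $G$ acts on $\xi$ by a
linear character $\chi$, and
\[ \cK_r\cong\chi\otimes W_{j-1}. \]
The character $\chi$ is determined by $\chi(\sigma)$. Because $a=b$, we have
$\alpha=\beta$, and $\Sigma$ is symmetric under $s\mapsto h_0-s$. By \eqref{eg},
this reflection multiplies the coefficients of $g$ by $(-1)^{n_0}$. Hence
\[ \chi(\sigma)=(-1)^{n_0+h_0}=(-1)^{\lfloor c/m\rfloor}. \]

We claim that $\cK_r$ is a projective $\F_pG$-module. This is automatic if
$p\nmid|G|$. Otherwise it suffices to show that $W_{j-1}$ is free over a Sylow
$p$-subgroup.
\begin{itemize}
\item If $p=2$, then $m$ and $c'$ are even. The term $a'$ is the average of
$m-c'$ and $d'-m$, and the term $m-a'$ is the average of $c'$ and $2m-d'$. So
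$j$ is the minimum of four even numbers, and $\sigma$ permutes the monomials
$x^iy^{j-1-i}$ freely.
\item If $p=3$ and $G=S_3$, then $3\mid j$ by \eqref{econg}. So $\cA_{j-1}$ and
$\cA_{j-2}$ are free over $\F_3\langle\rho\rangle$, and so is their quotient
$W_{j-1}$.
\end{itemize}

It follows that each $\sgn\otimes\cN_r$ has trivial Tate cohomology. Therefore
$\fa\cN_r=\cN_r^{\sgn}$ and
$\cN_r^{\sgn}/\cN_{r-1}^{\sgn}\cong\cK_r^{\sgn}$. By \eqref{eanti}, the
$p$-primary part of $\coker M_G$ has exactly $\dim\cK_r^{\sgn}$ cyclic factors
of order at least $p^r$.

The module $\cK_r$ is the reduction of the lattice $\chi\otimes W_{j-1}$ over
$\Z_{(p)}$, which is projective because its reduction is. So we may compute
$\dim\cK_r^{\sgn}$ with ordinary characters. In characteristic 0, $W_{j-1}$ is
the $(j-1)$st symmetric power of the reflection representation of $S_3$. The
identity has trace $j$ and a 3-cycle has trace $\eta_m$. A transposition has
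trace 1 if $j$ is odd and 0 if $j$ is even. Hence
\[
\dim\cK_r^{\sgn}=\frac{\mu_m-\epsilon_m}{2}\quad(G=\langle\sigma\rangle),\qquad
\dim\cK_r^{\sgn}=\frac{\mu_m-3\epsilon_m+2\eta_m}{6}\quad(G=S_3).
\]
In both cases this is $\lambda_m$. The partition formed by the numbers
$\lambda_{p^k}$ is thus conjugate to the type of the $p$-primary part of
$\coker M_G$. This completes the proof of Theorem~\ref{thz}.

\end{document}
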